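\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{{\bf Intertwining operators and the word problem for
vertex operator algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\Box$\vspace{1em}}
\newcommand{\wt}{\mathop{\rm wt}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\one}{{\bf 1}}
\newcommand{\p}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
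\newcommand{\Halt}{{\cal H}}

\begin{document}
\maketitle

\begin{abstract}
A finitely presented associative or Lie algebra with homogeneous relations
and generators of positive degree has a solvable word problem and a
computable Hilbert series. We show that both statements fail for vertex
operator algebras. We construct a vertex operator algebra of CFT type, with
finite-dimensional weight spaces, which is finitely presented in the category
of ${\mathbb N}$-graded vertex algebras, whose word problem is unsolvable and
whose character is not computable. It follows that the isomorphism problem
for finitely presented vertex operator algebras is unsolvable. The proof
encodes the computations of a counter machine in the three-point functions of
an intertwining operator. It also gives a freely generated vertex operator
algebra and two finitely presented ordinary modules for it whose fusion rules
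into an explicit sequence of irreducible modules are all $0$ or $1$ and are
not computable.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

In this paper, we give negative solutions of the word problem and the
isomorphism problem for finitely presented vertex operator algebras. We also
show that neither characters nor fusion rules can in general be computed from
generators and relations.

Vertex operator algebras (\cite{B}, \cite{FLM}) are often specified by
finitely many fields, some of their operator products and some null vectors.
One then wants to know which other vectors vanish and what the dimensions of
the weight spaces are. Roitman constructed free vertex algebras and found
bases for them (\cite{R1}, \cite{R2}), and Kozlov and Kolesnikov developed a
Gr\"obner--Shirshov method for their quotients \cite{KK}. For modules, the
methods of Frenkel and Zhu \cite{FZ}, Nahm \cite{N} and Gaberdiel and Kausch
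\cite{GK} compute fusion rules from null vectors in many examples. The
question is whether some algorithm always succeeds.

If the weight spaces may be infinite-dimensional, a negative answer is easy.
Bokut constructed a finitely presented Lie algebra with unsolvable word
problem \cite{Bk}, and one can take its affine vertex algebra at level zero.
This is not a vertex operator algebra, because its weight one space is
infinite-dimensional. One can make the weight spaces finite-dimensional by
starting with a positively graded Lie algebra, but then only finitely many
consequences of the relations lie in each degree, and the word problem is
solvable. To our knowledge, the question has not been answered for vertex
operator algebras. Any counterexample must let arbitrarily long computations
affect a weight space while keeping that space finite-dimensional.

Our main result (Theorem \ref{main}) is that for every rational number $c$
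there is a finitely presented vertex operator algebra $V$ of CFT type and
central charge $c$ with the following properties: the word problem for $V$ is
unsolvable, the function $n\mapsto\dim V_n$ is not computable, and no
algorithm decides whether a finitely presented vertex operator algebra is
isomorphic to $V$. A presentation here defines the universal $\N$-graded
vertex algebra with the given generators and relations. Thus $V$ is the
universal vertex operator algebra of CFT type in which the relations hold.
The algebra $V$ is not simple, and no example can be (Proposition
\ref{simple}). Our second result (Theorem \ref{fusion}) is that fusion rules
are not computable. It concerns ordinary modules for a freely generated vertex
operator algebra and does not depend on this convention for presentations of
algebras.

The method is as follows. We choose a vertex operator algebra $E$ and an
$E$-module $M$ such that the three-point function of a suitable vector with
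$M$ is determined by a formal power series in four variables. Certain modes
of $E$ act on this series by multiplication and differentiation, so null
vectors become linear partial differential equations. Denef and Lipshitz
\cite{DL} used Hilbert's tenth problem to show that the existence of power
series solutions of such equations is undecidable. To obtain
finite-dimensional weight spaces we need a bound on the space of solutions as
well, and so we encode a counter machine of Minsky \cite{M} instead. This is
a classical source of unsolvable problems in algebra (see \cite{KS}). One
further null vector identifies the input of the machine with the weight of the
third insertion. The reduction of three-point functions by Ward identities
follows the idea of \cite{FZ} and \cite{N}.

In Section 1, we define presentations and recall some standard facts. The
presentation of $V$ is given in Section 2. In Section 3, we determine the
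three-point functions allowed by the relations, and deduce that $V$ has
finite-dimensional weight spaces and that each halting computation makes a
certain vector vanish. In Section 4, we construct from each non-halting
computation a vertex algebra in which the corresponding vector is not zero.
The main theorems are proved in Section 5.

\section{Finitely presented vertex operator algebras}

We use the basic notions of \cite{FHL} and \cite{LL}, and $\N$ includes $0$.
We write $Y(v,u)=\sum_{j\in\Z}v_{(j)}u^{-j-1}$ and $\p v=v_{(-2)}\one$. If
$X$ has weight $d$, we put $X_n=X_{(n+d-1)}$, so that $X_n$ lowers weights by
$n$. A vertex operator algebra has finite-dimensional weight spaces by
definition. It is of {\it CFT type} if it is $\N$-graded and $V_0=\C\one$. A
{\it conformal vertex algebra} is a $\Z$-graded vertex algebra with a
conformal vector $\omega$, with no restriction on its weight spaces. All
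modules in this paper are graded by the eigenvalues of $\omega_{(1)}$, and
these lie in $\N$. A module is {\it ordinary} if its weight spaces are
finite-dimensional.

\begin{defi}
{\rm Fix a finite set of symbols, called {\it generators}, each with a weight
in $\N$. An {\it expression} is a homogeneous $\Q$-linear combination of
iterated products $v_{(j)}v'$ of the generators and $\one$. A {\it finite
presentation} ${\cal P}$ consists of the generators and a finite set of
expressions, called {\it relations}. We denote by $V({\cal P})$ the universal
$\N$-graded vertex algebra containing elements of the given weights on which
the relations vanish. A vertex operator algebra is {\it finitely presented}
if it is of the form $V({\cal P})$, with its conformal vector given by an
expression.}
\end{defi}

In an $\N$-graded vertex algebra all products of negative weight vanish.
Hence each component of the Jacobi identity, applied to vectors of given
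weights, is a finite sum. So $\N$-graded vertex algebras form a class of
many-sorted algebras defined by a recursive list of equations with rational
coefficients. It follows that $V({\cal P})$ exists, that it is obtained by
extension of scalars from the corresponding algebra over $\Q$, and that the
expressions which vanish in it can be enumerated by an algorithm. It is also
the quotient of a free vertex algebra of \cite{R1} by the relations and the
vectors of negative weight. Note that a condition of the form ``$X_nv=0$ for
all $n\ge n_0$'' amounts to finitely many relations.

\begin{defi}
{\rm The {\it word problem} for $V({\cal P})$ is {\it solvable} if there is
an algorithm which decides whether a given expression vanishes in
$V({\cal P})$.}
\end{defi}

The following observation is Kuznetsov's argument \cite{K} in our setting.

\begin{propo}\label{simple}
If $V({\cal P})$ is simple, its word problem is solvable.
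\end{propo}
\pf
Given an expression $v$, search simultaneously for a derivation of $v=0$ from
${\cal P}$ and for a derivation of $\one=0$ from ${\cal P}$ and $v=0$. Exactly
one of the searches succeeds.
\epfv

We shall need the following standard facts.

\begin{enumerate}

\item[(F1)] If $Y(v,u)v'=0$ in a vertex algebra, then $Y(v_1,u)v_1'=0$ for
all $v_1$ and $v_1'$ in the ideals generated by $v$ and $v'$, respectively.
This follows from Proposition 4.5.11 of \cite{LL} and skew-symmetry.

\item[(F2)] A set of mutually local fields on a vector space $W$ generates a
vertex algebra of fields which acts faithfully on $W$. Its products are
given by the operator product expansions \cite{L2}.

\item[(F3)] If $W$ is a module for a conformal vertex algebra $G$, then
$G\oplus W$ is a conformal vertex algebra with the same conformal vector, in
which $W$ is an ideal with zero products. The action of $W$ on $G$ is given
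by skew-symmetry. See \cite{L1}; the proof does not use the grading
restrictions.

\item[(F4)] Let ${\cal Y}$ be an intertwining operator of type
$\binom{N}{D\,M}$, let $f$ be a linear functional on $N$ supported in one
weight, and let $v\in D$, $m'\in M$. For every vector $X$ of the algebra, the
three series
$$f(Y(X,t){\cal Y}(v,1)m'),\quad f({\cal Y}(v,1)Y(X,t)m'),\quad
f({\cal Y}(Y(X,t-1)v,1)m')$$
are the expansions at $\infty$, $0$ and $1$ of a single element of
$\C[t,t^{-1},(t-1)^{-1}]$. This is a form of the Jacobi identity (see
\cite{FHL}).

\end{enumerate}

\section{A presentation from a counter machine}

We first define the vertex operator algebra $E$. Fix $c\in\Q$. Consider the
following fourteen fields, where $i=0,1,2,3$:
$$\begin{array}{c|cc|cccccc}
\mbox{field}&K&a&L&b&s&q^i&e&x^i\\ \hline
\mbox{weight}&2&1&2&1&1&1&2&3
\end{array}$$
Their modes, with a central element which always acts as $1$, span a Lie
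algebra $\fe$. The $K_n$ and the $L_n$ span Virasoro algebras of central
charges $0$ and $c$, respectively, and the other nonzero brackets are
\begin{align}
[K_l,a_n]&=-na_{l+n}-\tbinom{l+1}{2}\delta_{l+n,0},\nonumber\\
[L_l,b_n]&=-nb_{l+n}-\tbinom{l+1}{2}\delta_{l+n,0},\nonumber\\
[L_l,X_n]&=((\wt X-1)l-n)X_{l+n}\qquad(X=s,q^i,e,x^i),\label{brackets}\\
[q^i_l,x^i_n]&=l\,e_{l+n}.\nonumber
\end{align}
The first two lines give twisted Heisenberg--Virasoro algebras at level zero
(see \cite{Bi}). The only instance of the Jacobi identity which is not
standard is the one for $L_j,q^i_l,x^i_n$, and it reads
$l(j-l-n)=-l(j+l)+l(2j-n)$. In terms of operator products, the last line of
(\ref{brackets}) is
\begin{equation}\label{ope}
x^i(t)q^i(u)\sim\frac{e(u)}{(t-u)^2}+\frac{\p e(u)}{t-u}.
\end{equation}

Let $\fh$ be the subalgebra generated by the modes of $K$ and $a$, and $\fg$
the subalgebra generated by the modes of the other fields. They commute with
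each other. We write $\fe_-$, $\fh_-$, $\fg_-$ for the spans of the modes
$X_n$ with $n<0$. The vacuum module $E$ of $\fe$ is a vertex operator algebra
of CFT type, freely generated by the fourteen fields, with conformal vector
$\omega=K+L$. We put
$$A_i=q^i_{-1},\qquad B_i=x^i_{-1},\qquad C=e_{-2},\qquad S=s_{-1}.$$
Then $[B_i,A_i]=C$, and all other pairs of these operators commute.

\begin{defi}
{\rm A homogeneous vector $v$ is {\it adapted} if
\begin{align}
&K_nv=a_nv=\delta_{n,0}v,\qquad L_nv=\delta_{n,0}(\wt v-1)v
&&(n\ge0),\label{ad1}\\
&b_nv=s_nv=q^i_nv=x^i_nv=e_{n-1}v=0&&(n\ge0),\label{ad2}\\
&(e_{-2}x^i_{-2}-e_{-3}x^i_{-1})v=0\label{ad3}
\end{align}
for $i=0,1,2,3$.}
\end{defi}

Thus $b,s,q^i,e$ are regular at an adapted vector, and $x^i$ has at most a
double pole. Condition (\ref{ad3}) says that $x^i/e$ has no residue.

\begin{lemma}\label{adapted}
If $v$ is adapted, so are $A_iv$, $B_iv$, $Cv$ and $Sv$.
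\end{lemma}
\pf
By (\ref{brackets}), the bracket of $A_i$, $B_i$, $C$ or $S$ with a mode
$L_n$, $n\ge1$, or with a mode occurring in (\ref{ad2}), is a multiple of a
mode occurring in (\ref{ad2}). The four operators commute with $\fh$. The
operator in (\ref{ad3}) commutes with $B_j$, $C$, $S$ and with $A_j$ for
$j\ne i$, and its bracket with $A_i$ is $e_{-2}e_{-3}-e_{-3}e_{-2}=0$.
\epfv

Next we recall counter machines. A two-counter machine has a finite set
$\Sigma$ of states, with an initial state $\iota$ and a halting state
$h\ne\iota$. Each state $\sigma\ne h$ acts on a counter
$i(\sigma)\in\{1,2\}$. An {\it increment state} adds $1$ to this counter and
passes to a prescribed state. A {\it test state} subtracts $1$ and passes to
one prescribed state if the counter is positive, and passes to another
prescribed state if it is zero. For $\tau\in\Sigma$, let $\Sigma^+_\tau$,
$\Sigma^-_\tau$ and $\Sigma^0_\tau$ be the sets of states which pass to $\tau$
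after an increment, after a decrement and after finding zero, respectively.
Adding states if necessary, we assume that no state passes to $\iota$.

Let $\Halt$ be the set of $k\in\N$ such that the machine, started in $\iota$
with counters $(k,0)$, reaches $h$. By Minsky's theorem \cite{M}, there is a
machine for which $\Halt$ is not recursive. We fix such a machine.

Let $\xi_0,\dots,\xi_3$ be variables and $\p_i=\p/\p\xi_i$. Consider the
following equations for series $F_\sigma$ ($\sigma\in\Sigma$) and
$\hat F_\sigma$ ($\sigma$ a test state) in $\C[[\xi_0,\dots,\xi_3]]$:
\begin{align}
&\p_{i(\sigma)}(\xi_{i(\sigma)}\hat F_\sigma-F_\sigma)=0,\label{pde1}\\
&F_\tau=\xi_0\Big(\sum_{\sigma\in\Sigma^+_\tau}\xi_{i(\sigma)}F_\sigma
+\sum_{\sigma\in\Sigma^-_\tau}\hat F_\sigma
+\sum_{\sigma\in\Sigma^0_\tau}(F_\sigma-\xi_{i(\sigma)}\hat F_\sigma)\Big)
\quad(\tau\ne\iota).\label{pde2}
\end{align}

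\begin{lemma}\label{machine}
Let $j,l\in\N$ and $\lambda\in\C$. The equations (\ref{pde1}) and
(\ref{pde2}) have a unique solution with $F_\iota=\lambda\xi_1^j\xi_3^l$. For
this solution, $F_h=0$ if and only if $\lambda=0$ or $j\notin\Halt$.
\end{lemma}
\pf
Write $i=i(\sigma)$. Equation (\ref{pde1}) says that
$F_\sigma-\xi_i\hat F_\sigma=F_\sigma|_{\xi_i=0}$, and so it determines
$\hat F_\sigma$ from $F_\sigma$. Then (\ref{pde2}) determines all the
$F_\tau$ by induction on the degree in $\xi_0$. The same induction gives
$$F_\tau=\lambda\,\xi_3^l\sum_r\xi_0^r\,\xi_1^{n_1(r)}\xi_2^{n_2(r)},$$
where $r$ runs over the times at which the machine with input $j$ is in the
state $\tau$, and $n_1(r),n_2(r)$ are the counters at time $r$.
\epfv

We now give the presentation. Put
\begin{align*}
\Theta&=SCL_{-1}-\sum_{i=0}^3(Sq^i_{-2}-s_{-2}A_i)B_i-S^2A_3B_3,\\
\Gamma&=Se_{-3}-s_{-2}C+S^2C.
\end{align*}

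\begin{defi}\label{V}
{\rm The presentation ${\cal P}$ has as generators the fourteen fields above
and the following vectors of weight $1$: a vector $m$, a vector $y_\sigma$
for each $\sigma\in\Sigma$, and a vector $\hat y_\sigma$ for each test state
$\sigma$. We write $y=y_\iota$. The relations are as follows:
\begin{enumerate}

\item[(R1)] The fourteen fields have the singular operator products given by
$\fe$, and $\omega_{(0)}v=\p v$ for $v=m,y_\sigma,\hat y_\sigma$.

\item[(R2)] All modes $X_n$ with $n>0$ of the fourteen fields annihilate $m$,
and
$$L_0m=b_0m=s_0m=e_0m=m,\qquad K_0m=a_0m=q^i_0m=x^i_0m=0,$$
$$K_{-1}m=b_{-1}m=0.$$

\item[(R3)] The vectors $y_\sigma$ and $\hat y_\sigma$ are adapted and are
annihilated by $a_{-1}$.

\item[(R4)] We have $y_h=0$. For all test states $\sigma$ and all
$\tau\ne\iota$,
$$B_{i(\sigma)}(A_{i(\sigma)}\hat y_\sigma-Sy_\sigma)=0,$$
$$S^2y_\tau=A_0\Big(\sum_{\sigma\in\Sigma^+_\tau}A_{i(\sigma)}y_\sigma
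+\sum_{\sigma\in\Sigma^-_\tau}S\hat y_\sigma
+\sum_{\sigma\in\Sigma^0_\tau}(Sy_\sigma-A_{i(\sigma)}\hat y_\sigma)\Big).$$

\item[(R5)] $B_0y=B_2y=(A_1B_1-A_3B_3)y=\Theta y=0$.

\end{enumerate}
We put $V=V({\cal P})$, and for $k\in\N$ we put
$$z_k=(B_3^ky)_{(k-1)}\,B_1^km\in V_{k+2}.$$}
\end{defi}

The relations are homogeneous and finite in number. On every generator,
$\omega_{(0)}$ acts as $\p$ and $\omega_{(1)}$ acts as the weight. Hence
$\omega$ is a conformal vector of $V$, and $V$ is an $E$-module.

For $k\in\N$ we write $y^{(k)}_\sigma=B_3^ky_\sigma$,
$\hat y^{(k)}_\sigma=B_3^k\hat y_\sigma$ and $y^{(k)}=B_3^ky$.

\begin{lemma}\label{shift}
Let $y_\sigma,\hat y_\sigma$ be vectors of an $E$-module satisfying
(R3)--(R5). Then $y^{(k)}_\sigma,\hat y^{(k)}_\sigma$ are adapted and satisfy
(R4), and
\begin{equation}\label{R5k}
B_0y^{(k)}=B_2y^{(k)}=(A_1B_1-A_3B_3-kC)y^{(k)}=(\Theta-k\Gamma)y^{(k)}=0.
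\end{equation}
\end{lemma}
\pf
The vectors are adapted by Lemma \ref{adapted}, and $B_3$ commutes with all
the operators in (R4). The first three relations in (\ref{R5k}) follow from
$[B_3,A_3]=C$. Since $[B_3,L_{-1}]=x^3_{-2}$ and $[B_3,q^3_{-2}]=2e_{-3}$, we
have
$$[B_3,\Theta]=SCx^3_{-2}-(2Se_{-3}-s_{-2}C+S^2C)B_3.$$
By (\ref{ad3}), this acts on adapted vectors as $-\Gamma B_3$. As $\Gamma$
commutes with $B_3$, we obtain $0=B_3^k\Theta y=(\Theta-k\Gamma)y^{(k)}$.
\epfv

The fields $a$ and $b$ are included only to make the following lemma true.
Let $D$ be the $E$-submodule of $V$ generated by the $y_\sigma$ and
$\hat y_\sigma$, let $M$ be the one generated by $m$, and let $N$ be the span
of the products $v_{(j)}m'$ with $v\in D$, $m'\in M$ and $j\in\Z$. By the
commutator formula, $N$ is an $E$-submodule.

\begin{lemma}\label{layers}
We have $V=U(\fe)\one+D+M+N$, and $N$ is an ideal of $V$.
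\end{lemma}
\pf
Let $v$ and $v'$ be two of the generators $y_\sigma,\hat y_\sigma$. Since
$a_{-1}v=0$ and $a_nv'=\delta_{n,0}v'$ for $n\ge0$, we have
$$0=Y(a_{-1}v,u)v'=\Big(u^{-1}+\sum_{n\ge0}a_{-n-1}u^n\Big)Y(v,u)v'.$$
If the Laurent series $Y(v,u)v'$ were not zero, its lowest coefficient would
also be the lowest coefficient of the right-hand side. So $Y(v,u)v'=0$. The
same argument with $b$ gives $Y(m,u)m=0$.

By (F1), the modes of $y_\sigma$ and $\hat y_\sigma$ annihilate $D+N$, and
those of $m$ annihilate $M+N$. Together with skew-symmetry, this shows that
both $N$ and $U(\fe)\one+D+M+N$ are stable under $\p$ and under the modes of
all the generators.
\epfv

\section{Intertwining operators and power series}

In this section we determine the three-point functions allowed by the
relations. We work in the following setting:
\begin{itemize}

\item $M$ is an $E$-module generated by a vector $m$ satisfying (R2).

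\item $y_\sigma,\hat y_\sigma$ are vectors of an $E$-module satisfying
(R3)--(R5), and $D^{(k)}$ is the submodule generated by the $y^{(k)}_\sigma$
and $\hat y^{(k)}_\sigma$, for some $k\in\N$.

\item ${\cal Y}$ is an intertwining operator of type
$\binom{N'}{D^{(k)}\,M}$ for some $E$-module $N'$.

\item $f$ is a linear functional on $N'$ which is supported in weight $w$ and
vanishes on $\fe_-N'$.

\end{itemize}
For $v\in D^{(k)}$ and $m'\in M$ we put
$$\bra v,m'\ket=f({\cal Y}(v,1)m').$$
For $n\in\N^4$ we write $B^n=B_0^{n_0}\cdots B_3^{n_3}$, and we use the
multi-index notation $\xi^n$, $n!$ and $|n|$. We define
$$F(v)=\sum_{n\in\N^4}\bra v,B^nm\ket\frac{\xi^n}{n!}.$$

Let $X$ be one of the fourteen fields and $d$ its weight. We denote by
$R_X(t)=R_X(t;v,m')$ the rational function of (F4). Its expansions at $0$ and
$1$ are
$$\sum_n\bra v,X_nm'\ket t^{-n-d}\qquad\mbox{and}\qquad
\sum_j\bra X_{(j)}v,m'\ket(t-1)^{-j-1}.$$
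Since $f$ vanishes on $\fe_-N'$, we have $R_X(t)=O(t^{-d})$ at infinity. For
the same reason, the commutator formula gives
\begin{equation}\label{ward}
\bra v,X_nm'\ket=-\sum_{j\ge0}\binom{n+d-1}{j}\bra X_{(j)}v,m'\ket
\qquad(n<0).
\end{equation}

\begin{lemma}\label{series}
Let $v\in D^{(k)}$.
\begin{enumerate}

\item If $v$ is homogeneous, then
$F(L_{-1}v)=\big(w-1-\wt v-\sum_i\xi_i\p_i\big)F(v)$.

\item If $s_nv=e_{n-1}v=0$ for all $n\ge0$, then
$$F(Sv)=F(Cv)=F(v),\qquad F(s_{-2}v)=-F(v),\qquad F(e_{-3}v)=-2F(v).$$

\item If $v$ is adapted, then
$$F(B_iv)=\p_iF(v),\qquad F(A_iv)=\xi_iF(v),\qquad
F(q^i_{-2}v)=-2\xi_iF(v).$$

\item If $v$ is adapted and $F(v)=0$, then $\bra v,M\ket=0$.

\end{enumerate}
\end{lemma}
\pf
Let $M'=U(\fg_-)m$, and let $M''\subset M'$ be the span of the monomials in
the $x^i_n$, $n<0$, applied to $m$. Then $M=U(\fh_-)M'$.

1. The fields $K$ and $a$ are regular at every $m'\in M'$. So $R_K(t;v,m')$
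and $R_a(t;v,m')$ have no pole at $0$. They are $O(t^{-2})$ and $O(t^{-1})$
at infinity, respectively. Hence they equal their polar parts at $1$, and
$R_K$ has no residue there. This means that
\begin{equation}\label{hminus}
\bra\fh_-D^{(k)},M'\ket=0.
\end{equation}
Since $\omega_{(0)}=K_{-1}+L_{-1}$, the derivative property of ${\cal Y}$ now
gives
\begin{equation}\label{deriv}
\bra L_{-1}v,m'\ket=(w-\wt v-\wt m')\bra v,m'\ket
\end{equation}
for homogeneous $m'\in M'$. As $\wt B^nm=1+|n|$, Part 1 follows.

2. Let $m'\in M''$. Then $s_nm'=e_nm'=\delta_{n,0}m'$ for $n\ge0$. The
functions $R_s$ and $R_e$ have no pole at $1$. Their behavior at $0$ and
$\infty$ then forces
$$R_s(t)=\bra v,m'\ket t^{-1},\qquad R_e(t)=\bra v,m'\ket t^{-2}.$$
Expanding at $1$, we see that in $\bra\,\cdot\,,m'\ket$ the operators
$S,s_{-2},C,e_{-3}$, applied to $v$, may be replaced by $1,-1,1,-2$,
respectively.

3. Let $m'\in M''$. Then $x^i_nm'=0$ for $n\ge0$, so $R_{x^i}$ has at most
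double poles at $0$ and $1$. It is $O(t^{-3})$ at infinity, and therefore
$$R_{x^i}(t)=\frac{\lambda+\mu t}{t^2(t-1)^2}$$
for some $\lambda,\mu\in\C$. The expansion at $1$ gives
$\bra x^i_{-1}v,m'\ket=\lambda+\mu$ and
$\bra x^i_{-2}v,m'\ket=\mu-2(\lambda+\mu)$. By (\ref{ad3}) and the proof of
Part 2,
$$0=\bra x^i_{-2}v,m'\ket+2\bra x^i_{-1}v,m'\ket=\mu.$$
The expansion at $0$ now gives
\begin{equation}\label{xmodes}
\bra v,x^i_{-l}m'\ket=l\bra v,B_im'\ket=l\bra B_iv,m'\ket\qquad(l\ge1).
\end{equation}
In particular $F(B_iv)=\p_iF(v)$.

Let $\epsilon_i\in\N^4$ be the $i$-th unit vector. By (\ref{brackets}) and
(R2), we have $q^i_1B^nm=n_iB^{n-\epsilon_i}m$, and $q^i_lB^nm=0$ for $l=0$
and $l\ge2$. The function $R_{q^i}(t;v,B^nm)$ has no pole at $1$ and vanishes
at infinity, so it equals $n_i\bra v,B^{n-\epsilon_i}m\ket t^{-2}$. Its value
and its derivative at $1$ give the other two formulas.

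4. Since the modes of the $x^i$ commute, (\ref{xmodes}) shows that
$\bra v,M''\ket=0$. Let $m'\in M'$ be homogeneous and $n<0$. By (\ref{ward})
and (\ref{ad2}), $\bra v,X_nm'\ket=0$ for $X=b,s,q^i,e$. By (\ref{ward}),
(\ref{ad1}) and (\ref{deriv}), $\bra v,L_nm'\ket$ is a multiple of
$\bra v,m'\ket$. Using a Poincar\'e--Birkhoff--Witt basis of $U(\fg_-)$ with
the modes of the $x^i$ on the right, we conclude that $\bra v,M'\ket=0$.

Finally, (\ref{ad1}) gives $U(\fh)v\subset\C v+\fh_-D^{(k)}$, so
$\bra U(\fh)v,M'\ket=0$ by (\ref{hminus}). Repeated use of (\ref{ward}) then
gives $\bra v,U(\fh_-)M'\ket=0$.
\epfv

\begin{propo}\label{top}
If $w<k+2$ or $w-2\in\Halt$, the pairing $\bra\cdot,\cdot\ket$ is zero. If
$w\ge k+2$, the pairing is zero whenever
$$\bra y^{(k)},B_1^{w-2}B_3^{w-2-k}m\ket=0.$$
\end{propo}
\pf
Put $F_\sigma=F(y^{(k)}_\sigma)$ and $\hat F_\sigma=F(\hat y^{(k)}_\sigma)$.
We apply $F$ to the relations of Lemma \ref{shift}, using Lemmas
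\ref{adapted} and \ref{series}. The hypothesis of Part 2 of Lemma
\ref{series} is preserved by $L_{-1}$ and by all modes of $s,q^i,e,x^i$, so
it holds for every vector which occurs.

The relations (R4) give (\ref{pde1}), (\ref{pde2}) and $F_h=0$. The first
three relations in (\ref{R5k}) give
$$\p_0F_\iota=\p_2F_\iota=(\xi_1\p_1-\xi_3\p_3-k)F_\iota=0.$$
For the last one, we have $F(\Gamma y^{(k)})=(-2+1+1)F_\iota=0$. Since
$\wt y^{(k)}=k+1$, we also have
\begin{align*}
F(\Theta y^{(k)})&=\Big(w-2-k-\sum_i\xi_i\p_i-\sum_i(-2+1)\xi_i\p_i
-\xi_3\p_3\Big)F_\iota\\
&=(w-2-k-\xi_3\p_3)F_\iota,
\end{align*}
and this must vanish. Hence $F_\iota=0$ if $w<k+2$, and otherwise
$F_\iota=\lambda\xi_1^{w-2}\xi_3^{w-2-k}$ for some $\lambda\in\C$. If
$w-2\in\Halt$, then $\lambda=0$ by Lemma \ref{machine}. So $F_\iota=0$ in
each of the cases listed in the proposition.

By Lemma \ref{machine}, all the $F_\sigma$ and $\hat F_\sigma$ then vanish.
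By Part 4 of Lemma \ref{series}, the generators of $D^{(k)}$ pair to zero
with $M$. If $\bra v,M\ket=0$, then every $R_X(t;v,m')$ has zero expansion at
$0$, and hence also at $1$. So $\bra X_{(j)}v,M\ket=0$ for all $j\in\Z$. Thus
the whole of $D^{(k)}$ pairs to zero with $M$.
\epfv

We now return to $V$. For $j\in\N$ put
$t_j=y_{(j-1)}B_1^jB_3^jm\in N_{j+2}$.

\begin{corol}\label{upper}
The space $V$ is spanned by the monomials in $\fe_-$ applied to $\one$, $m$,
the $y_\sigma$, the $\hat y_\sigma$ and the $t_j$. In particular, its weight
spaces are finite-dimensional, $V_0=\C\one$ and $N_0=0$. Moreover $z_k=0$ for
all $k\in\Halt$.
\end{corol}
\pf
Let $N^{(k)}$ be the span of the products of elements of $D^{(k)}$ with
elements of $M$, so that $N^{(0)}=N$. The vertex operator map of $V$
restricts to an intertwining operator of type
$\binom{N^{(k)}}{D^{(k)}\,M}$. A functional $f$ on $N^{(k)}$ whose pairing is
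zero is itself zero.

For $k=0$, Proposition \ref{top} says that $(N/\fe_-N)_w$ is zero for $w<2$
and is spanned by $t_{w-2}$ for $w\ge2$. Since $N$ has no negative weights,
induction on $w$ gives $N=\sum_jU(\fe_-)t_j$. The vectors $\one$, $m$,
$y_\sigma$ and $\hat y_\sigma$ are annihilated by the positive modes and are
eigenvectors of the zero modes. The first assertion now follows from Lemma
\ref{layers}.

If $k\in\Halt$, Proposition \ref{top} gives $(N^{(k)}/\fe_-N^{(k)})_w=0$ for
all $w\le k+2$. By induction on $w$, we have $N^{(k)}_w=0$ for these $w$.
Since $z_k\in N^{(k)}_{k+2}$, it is zero.
\epfv

\section{Vertex algebras from non-halting computations}

Fix $k\notin\Halt$. In this section we construct an $\N$-graded vertex
algebra in which the relations (R1)--(R5) hold and $z_k\ne0$.

Consider the Verma module for $\fg$ whose generator has the eigenvalues
listed in (R2). By (\ref{brackets}), applying $b_{-1}$ to the generator gives
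a singular vector. Let $U$ be the quotient by the submodule which this vector
generates, and let $\bar m\ne0$ be the image of the generator. The modes
$s_0$ and $q^i_0$ are central in $\fg$, so $s_0=1$ and $q^i_0=0$ on $U$.

The map which sends $L_n$ to $L_n+ks_n$ and fixes the other modes is an
automorphism of $\fg$. Let $U'$ be the module obtained by twisting $U$ by
this automorphism. It has the same underlying space as $U$, and its lowest
weight is $k+1$.

The operators $s_n$ and $q^i_n$, $n\ne0$, commute with one another, and they
lower weights by $n$. Hence every formal power series in the quantities
$s_nu^{-n}$ and $q^i_nu^{-n}$ defines a field on $U$. Indeed, only finitely
many monomials in the positive modes act nontrivially on a given vector, and
then only finitely many monomials contribute to each power of $u$. Since
$us(u)=1+\sum_{n\ne0}s_nu^{-n}$ and $uq^i(u)=\sum_{n\ne0}q^i_nu^{-n}$, we may
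define
$$\xi_i(u)=\frac{q^i(u)}{s(u)},\qquad
g(u)=u^k\exp\Big(-k\sum_{n\ne0}\frac{s_n}{n}u^{-n}\Big).$$
The field $g(u)$ has the form of a lattice vertex operator, and
$\p g=k\,s\,g$. The series $\xi_i(u)$ have no constant term. So for every
$F\in\C[[\xi_0,\dots,\xi_3]]$ we obtain a field
$$\Phi_F(u)=F(\xi_0(u),\dots,\xi_3(u))\,g(u).$$
We regard it as a field on $W=U\oplus U'$ which maps $U$ to $U'$ and
annihilates $U'$.

\begin{lemma}\label{fields}
The fields $\Phi_F$ commute with one another and with $b,s,q^i,e$. They are
primary of weight $0$ with respect to $L$, and
\begin{equation}\label{xPhi}
x^i(t)\Phi_F(u)\sim\Big(\frac{e(u)}{(t-u)^2}+\frac{\p e(u)}{t-u}\Big)
s(u)^{-1}\Phi_{\p_iF}(u).
\end{equation}
\end{lemma}
\pf
The first statement is clear. The bracket of a mode of $L$ or $x^i$ with a
mode of $s$ or $q^j$ commutes with all modes of $s$ and the $q^j$. So
commutators with $\Phi_F$ are given by the chain rule, and (\ref{xPhi})
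follows from (\ref{ope}).

On $U$ we have $[L_l,\xi_i(u)]=u^{l+1}\p\xi_i(u)$, because $q^i$ and $s$ are
both primary of weight $1$. We also have
$$\Big[L_l,-\sum_{n\ne0}\frac{s_n}{n}u^{-n}\Big]
=\sum_{n\ne0}s_{l+n}u^{-n}=u^{l+1}s(u)-s_l,$$
so that $[L_l,g(u)]=u^{l+1}\p g(u)-ks_lg(u)$. Therefore
$$(L_l+ks_l)\Phi_F(u)-\Phi_F(u)L_l=u^{l+1}\p\Phi_F(u).$$
This is the required relation on $W$.
\epfv

By Lemma \ref{fields} and (F2), the fields of $\fg$ and the $\Phi_F$ generate
a conformal vertex algebra $G$ with conformal vector $L$, and $W$ is a
$G$-module. On the fields $s^\alpha e^\beta\Phi_F$ in $G$, the operators
$S,s_{-2},C,e_{-3},A_i,q^i_{-2}$ act as multiplication by
$s,\p s,e,\p e,q^i,\p q^i$, respectively, and $L_{-1}$ acts as $\p$. In
particular, by (\ref{xPhi}),
\begin{equation}\label{AB}
A_i(s^\alpha e^\beta\Phi_F)=s^{\alpha+1}e^\beta\Phi_{\xi_iF},\qquad
B_i(s^\alpha e^\beta\Phi_F)=s^{\alpha-1}e^{\beta+1}\Phi_{\p_iF}.
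\end{equation}

Let $H$ be the vertex operator algebra on the vacuum module of $\fh$. In the
Verma module for $\fh$ on whose generator $K_0=a_0=1$, applying $a_{-1}$ to
the generator gives a singular vector. Let $P$ be the corresponding quotient,
with generator $p\ne0$. Using (F3), we form the conformal vertex algebra
$${\cal V}=(H\oplus P)\otimes(G\oplus W).$$
Its conformal vector is $K+L$, and the fourteen fields are elements of it.

Let $F_\sigma,\hat F_\sigma$ be the solution of (\ref{pde1}) and (\ref{pde2})
with $F_\iota=\xi_1^k\xi_3^k$. Since $k\notin\Halt$, we have $F_h=0$. We
define elements of ${\cal V}$ of weight $1$ by
$$m=\one\otimes\bar m,\qquad y_\sigma=p\otimes\Phi_{F_\sigma},\qquad
\hat y_\sigma=p\otimes\Phi_{\hat F_\sigma}.$$

\begin{propo}\label{model}
These elements satisfy (R1)--(R5). Together with the fourteen fields, they
generate an $\N$-graded subalgebra of ${\cal V}$. In this subalgebra,
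$$z_k=(k!)^2\,p\otimes\bar m\in P\otimes U'.$$
\end{propo}
\pf
The relations (R1) and (R2) hold by construction, and (R3) follows from Lemma
\ref{fields}. By (\ref{AB}), the relations (R4) are the equations $F_h=0$,
(\ref{pde1}) multiplied by $e$, and (\ref{pde2}) multiplied by $s^2$. The
first three relations in (R5) follow from (\ref{AB}) and the form of
$F_\iota$. For the last one, note that
$$\p\Phi_F=\sum_i\frac{s\,\p q^i-q^i\,\p s}{s^2}\,\Phi_{\p_iF}+k\,s\,\Phi_F.$$
Multiplying by $se$ and using (\ref{AB}), we obtain
$\Theta\Phi_F=s^2e\,\Phi_{(k-\xi_3\p_3)F}$. This is zero for $F=F_\iota$.

The subspace $(H\oplus P)\otimes W$ is an ideal of ${\cal V}$. It contains
$m$ and has only positive weights. Products of two elements of $P\otimes G$
vanish. So modulo this ideal, our subalgebra is the $\fe$-module generated by
$\one$, the $y_\sigma$ and the $\hat y_\sigma$. These vectors have
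nonnegative weights and are annihilated by the positive modes. Hence the
subalgebra is $\N$-graded.

By (\ref{AB}), $B_3^ky=k!\,p\otimes(e/s)^k\Phi_{\xi_1^k}$. The weight $k+2$
subspace of $P\otimes U'$ is spanned by $p\otimes\bar m$. So we need the
coefficient of $\bar m$ in
$$(e(u)/s(u))^k\,\xi_1(u)^k\,g(u)\,B_1^k\bar m.$$
All the modes in these fields commute, and a term containing a negative mode
cannot contribute. On the vectors $B_1^j\bar m$ we have $e_0=1$, and the only
positive mode of $s,e,q^1$ acting nontrivially is $q^1_1$. The relevant term
is therefore
$$u^{-k}(q^1_1u^{-1})^ku^kB_1^k\bar m=k!\,u^{-k}\bar m.$$
This gives the formula for $z_k$.
\epfv

\section{The unsolvability theorems}

The results of the last two sections give the main result of this paper.

\begin{theo}\label{main}
For every $c\in\Q$, the finitely presented algebra $V$ of Definition \ref{V}
is a vertex operator algebra of CFT type and central charge $c$. It has the
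following properties:
\begin{enumerate}

\item We have $z_k=0$ if and only if $k\in\Halt$. In particular, the word
problem for $V$ is unsolvable.

\item The function $n\mapsto\dim V_n$ is not computable.

\item There is no algorithm which, given a finite presentation of a vertex
operator algebra of CFT type, decides whether this algebra is isomorphic to
$V$.

\end{enumerate}
\end{theo}
\pf
If $k\notin\Halt$, Proposition \ref{model} and the universal property of $V$
give a homomorphism from $V$ to ${\cal V}$ under which $z_k$ has nonzero
image. Such $k$ exist, because $\Halt$ is not recursive, and so $V\ne0$. By
Corollary \ref{upper}, $V$ is a vertex operator algebra of CFT type and
$z_k=0$ for $k\in\Halt$. This proves Part 1.

Suppose that $n\mapsto\dim V_n$ is computable. Given $k$, Corollary
\ref{upper} provides an explicit finite list of expressions spanning
$V_{k+2}$. Append $z_k$ to it, and let $r$ be the length of the resulting
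list. Enumerate the rational linear relations among its members until they
span a space of dimension $r-\dim V_{k+2}$. This eventually happens, and the
span is then the space of all such relations. So we can decide whether
$z_k=0$, contrary to Part 1. This proves Part 2.

Let ${\cal P}_k$ be obtained from ${\cal P}$ by adding the relation $z_k=0$.
The ideal generated by $z_k$ lies in $N$ by Lemma \ref{layers}, and $N_0=0$.
So $V({\cal P}_k)$ is a vertex operator algebra of CFT type. If $k\in\Halt$,
it equals $V$. If $k\notin\Halt$, its weight $k+2$ space has smaller
dimension than $V_{k+2}$, and so it is not isomorphic to $V$. This proves
Part 3.
\epfv

The same results apply to fusion rules. Call an $E$-module {\it finitely
presented} if it is the quotient of a finite direct sum of Verma modules for
$\fe$ by a finitely generated submodule. Such a module is ordinary. Let
$\tilde D$ be the finitely presented module with generators
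$y_\sigma,\hat y_\sigma$ and relations (R3)--(R5), and let $\tilde M$ be the
one with generator $m$ and relations (R2). For $k\in\N$, let $Z_k$ be the
irreducible $E$-module generated by a vector which is annihilated by the
positive modes and on which
$$K_0=a_0=b_0=s_0=e_0=1,\qquad q^i_0=x^i_0=0,\qquad L_0=k+1.$$

\begin{theo}\label{fusion}
The space of intertwining operators of type
$\binom{Z_k}{\tilde D\,\tilde M}$ has dimension $0$ if $k\in\Halt$ and
dimension $1$ if $k\notin\Halt$. In particular, these fusion rules of the
freely generated vertex operator algebra $E$ are not a computable function of
$k$.
\end{theo}
\pf
The lowest weight space of $Z_k$ is one-dimensional and has weight $k+2$. Let
$f$ be a nonzero functional supported on it. Then $f$ vanishes on
$\fe_-Z_k$. The coefficients of an intertwining operator span a submodule of
$Z_k$, so an intertwining operator whose pairing is zero is itself zero.
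Apply Proposition \ref{top} to $\tilde D=\tilde D^{(0)}$ with $w=k+2$. It
shows that the dimension is at most $1$, and that it is $0$ for $k\in\Halt$.

Let $k\notin\Halt$. By Proposition \ref{model}, there are $E$-module maps
from $\tilde D$ and $\tilde M$ to ${\cal V}$. Composing them with the vertex
operator map of ${\cal V}$ gives an intertwining operator of type
$\binom{P\otimes U'}{\tilde D\,\tilde M}$, one of whose coefficients is
$(k!)^2p\otimes\bar m$. The vector $p\otimes\bar m$ generates $P\otimes U'$,
and the irreducible quotient of this module is $Z_k$. The induced
intertwining operator into $Z_k$ is therefore not zero.
\epfv

\begin{rema}
{\rm The inductions in Corollary \ref{upper} use the fact that $V$ has no
negative weights. Theorem \ref{main} is thus a statement about presentations
in the category of $\N$-graded vertex algebras. We do not claim that $V$ is
finitely presented among all vertex algebras, where weights may be unbounded
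below. Our construction also does not show that rationality or
$C_2$-cofiniteness is undecidable for finitely presented vertex operator
algebras, and we leave these questions open.}
\end{rema}

\end{document}
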